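# ON THE PERFORMANCE OF FDR CONTROL UNDER DEPENDENCE: EXACT CONSTRAINTS AND AN OPTIMAL PROCEDURE

Claude

*Autonomous unpublished manuscript*

We determine the largest asymptotic number of discoveries compatible with control of the false discovery rate (FDR) when the effects form a stationary process and the noise is weakly mixing. The nulls may be composite, the noise law may be unknown within a compact class, and the model need not be identifiable. The limit is the performance of a Bayes oracle under the least favorable model that reproduces the law of the data. One procedure attains it for all ergodic data, while controlling the FDR for every number of tests and every fixed configuration of effects. Weak mixing is also necessary: for any other stationary noise there is a testing problem in which no procedure is uniformly best. We further identify the critical value below which the positive FDR cannot be controlled, and estimate it consistently. The examples include $p$-values with dependent effects, $t$-tests, and $z$-tests with unknown correlation.

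**1. Introduction.** Suppose a procedure rejects $R_n$ of $n$ hypotheses and $V_n$ of these are true nulls. Its false discovery proportion is $\mathrm{FDP}=V_n/(R_n\vee1)$, its FDR is $E[\mathrm{FDP}]$, and its positive FDR (pFDR) is $E[\mathrm{FDP}\mid R_n>0]$. The Benjamini–Hochberg (BH) procedure keeps the FDR at or below a target $\alpha$ under independence [2] and under positive regression dependence [3].

Chi [4] asked what limits the power of FDR control. For i.i.d. $p$-values with distribution function $F$ and a fraction $\pi$ of false nulls, he found a critical value $\alpha_*=\inf_{u>0}u/F(u)$, below which the BH procedure makes only $O_p(1)$ discoveries. Part of this constraint is intrinsic, since no procedure has a pFDR below $(1-\pi)/\sup F'$ [5]. As a partial remedy he proposed testing at several reference points. He left open how dependence changes the constraints, how to detect them from data, and how to choose the reference points.

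Much has since been learned. Sun and Cai derived oracle rules for the marginal FDR, $EV_n/ER_n$, for i.i.d. data [17] and hidden Markov models [18]. Asymptotic guarantees for nonparametric hidden Markov models are in [1]. For the FDR itself, Heller and Rosset [10] found the optimal rule in a known two-group model. Nie and Wu [14] found its limiting performance for i.i.d. data and left the hidden Markov case open. The procedures in [13, 21] combine finite-sample control with power guarantees for i.i.d. data, and the one in [22] gives finite-sample control with dependent effects. Optimal tests that are valid for every configuration have been computed for two or three hypotheses [15]. To our knowledge, no procedure has been shown to be both valid in finite samples and optimal for unknown dependent effects, even with independent noise.

This article addresses two questions. What is the best asymptotic performance of a procedure that always controls the FDR? Does a single procedure achieve it for all data? We answer the first by a formula. The answer to the second is yes when the noise is weakly mixing, and in general no otherwise.

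Several ideas are borrowed. Bounding the FDP through a confidence set for the true nulls is due to Genovese and Wasserman [8] and Goeman and Solari [9]. The need for a concave envelope under FDR control was found in [14]. Competing with sliding-window rules is familiar from universal denoising [20], and testing a closed set of stationary laws by the distance of the empirical law from it follows Ryabko [16].

Section 2 states the main results and Section 3 evaluates them in examples. Section 4 describes the procedure and an explicit version for $p$-values. Section 5 contains some remarks. The remaining proofs are in the Appendix.

We first fix the setting. The observations are
$$
X_i=H(\theta_i,\xi_i),\qquad i=1,\dots,n. \tag{1.1}
$$
The effect $\theta_i$ lies in the disjoint union $\Theta$ of two compact metric spaces $\Theta_0$ and $\Theta_1$, and $N_i=\mathbf 1\{\theta_i\in\Theta_0\}$ indicates a true null. The noise $\xi=(\xi_i)_{i\in\mathbb Z}$ is a stationary sequence in a Polish space, whose law $\eta$ belongs to a known class $\mathcal N$. The map $H$ is continuous, with values in a compact metric space $\mathcal X$. We call $(\Theta_0,\Theta_1,H,\mathcal N)$ the *model*.

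Let $T$ be the shift. Except in Theorem 2.4, we assume that $\mathcal N$ is weakly compact and that each $\eta\in\mathcal N$ is *weakly mixing*, that is,
$$
\frac1n\sum_{k<n}\big|\mathrm{Cov}_\eta\big(b(\xi),b(T^k\xi)\big)\big|\to0
\quad\text{for all bounded measurable } b. \tag{1.2}
$$
No rate is required. Recall that (1.2) is equivalent to ergodicity of $\eta\otimes\eta$. It implies that $\rho\otimes\eta$ is ergodic whenever $\rho$ is, and it is preserved by products [19].

A *configuration* is a fixed vector $\theta\in\Theta^n$ together with some $\eta\in\mathcal N$. A procedure, possibly randomized, is *valid* at level $\alpha\in(0,1)$ if $\mathrm{FDR}\le\alpha$ for every $n$ and every configuration.

Power is assessed under random effects. Let $(\theta_i)_{i\in\mathbb Z}$ be stationary and independent of $\xi\sim\eta\in\mathcal N$. We call the resulting law of $(N_i,X_i)_{i\in\mathbb Z}$ *basic*, and write $\mathcal S$ for the set of mixtures of basic laws. The basic laws are a continuous image of a compact set, so $\mathcal S$ is compact and convex. A *data law* is the law of $X=(X_i)_{i\in\mathbb Z}$ under some member of $\mathcal S$. Ergodic effects produce an ergodic data law.

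**2. Main theoretical results.** Fix an ergodic data law $Q$. An *explanation* of $Q$ is any $J\in\mathcal S$ under which $X\sim Q$. The explanations form a compact convex set $\mathcal J(Q)$, and no procedure can tell them apart.

For $J\in\mathcal J(Q)$, define
$$
\ell_J=P_J(N_0=1\mid X),\qquad
m_J(a)=\min\{E[\varphi\ell_J]:0\le\varphi\le1,\ E\varphi=a\}, \tag{2.1}
$$
where $\varphi$ ranges over measurable functions of $X$. Thus $m_J$ is the integrated quantile function of $\ell_J$. It is convex and continuous, and $a-m_J(a)$ is nondecreasing. For $t\in[0,1]$, put
$$
\beta_J=\operatorname{ess\,inf}\ell_J,\qquad
p_J(t)=\max\{a:m_J(a)\le ta\},\qquad
w_J(t)=p_J(t)-m_J(p_J(t)). \tag{2.2}
$$
An oracle that knows $J$ and keeps the FDP at $t$ makes about $np_J(t)$ discoveries, of which about $nw_J(t)$ are true. Let $\bar p_J$ and $\bar w_J$ be the least concave majorants of $p_J$ and $w_J$ on $[0,1]$. Finally, set
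$$
\beta_Q=\sup_{J\in\mathcal J(Q)}\beta_J,\qquad
p_Q=\inf_{J\in\mathcal J(Q)}p_J,\qquad
\bar p_Q=\inf_{J\in\mathcal J(Q)}\bar p_J. \tag{2.3}
$$

Section 4 defines Procedures $\mathrm O$, $\mathrm O_0$ and $\mathrm O_1$, a statistic $\hat\beta_n$, and constants $\varepsilon_n\to0$. None of them uses any knowledge of $Q$. The first result gives the general form of the criticality phenomenon.

THEOREM 2.1. Procedure $\mathrm O$ is valid, and $P(\mathrm{FDP}>\alpha)\le\varepsilon_n$ under every configuration. For every ergodic data law $Q$ the following hold.

(1) If $\alpha>\beta_Q$, then $R_n/n\to p_Q(\alpha)>0$ in probability. If $\alpha<\beta_Q$, then $P(R_n>0)\to0$.

(2) Any procedure with $E(\mathrm{FDP}-\alpha)_+\to0$ uniformly over configurations has $R_n/n\le p_Q(\alpha)+o_p(1)$.

(3) There is an explanation of $Q$ under which every procedure has $\mathrm{pFDR}\ge\beta_Q$, for every $n$ with $P(R_n>0)>0$.

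(4) $\hat\beta_n\to\beta_Q$ in probability.

So $\beta_Q$ is the exact critical value for pFDR control, and it can be learned from the data. The FDR is only an expectation, and a procedure can gain by randomizing between a high and a low FDP. The next result gives the full extent of this gain.

THEOREM 2.2. Procedure $\mathrm O_0$ is valid, and for every ergodic data law $Q$,
$$
ER_n/n\to\bar p_Q(\alpha). \tag{2.4}
$$
Every valid procedure has $\limsup_nER_n/n\le\bar p_Q(\alpha)$.

The competitors in Theorem 2.2 may be designed for the particular $Q$. Hence $\mathrm O_0$ is *asymptotically uniformly most powerful*: under every ergodic data law, $\liminf_n(ER_n-ER_n')/n\ge0$, where $R_n'$ counts the discoveries of any other valid procedure.

The number of true discoveries depends on which explanation is correct. Call $J\in\mathcal J(Q)$ *dominant* if $\ell_J\ge\ell_{J'}$ a.s. for each $J'\in\mathcal J(Q)$. In that case $\beta_Q=\beta_J$, $p_Q=p_J$ and $\bar p_Q=\bar p_J$.

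THEOREM 2.3. Let $Q$ be ergodic and let $J\in\mathcal J(Q)$ be the true law.

(1) If a procedure has $\mathrm{FDR}\le\alpha$ under $J$, then $\limsup_nE(R_n-V_n)/n\le\bar w_J(\alpha)$. If it has $E(\mathrm{FDP}-\alpha)_+\to0$ under $J$, the same limit superior is at most $w_J(\alpha)$.

(2) Procedure $\mathrm O_1$ is valid. If $J$ is dominant, $\mathrm O_1$ attains the first bound, and $\mathrm O$ attains the second for $\alpha\ne\beta_Q$.

Part (1) does not require validity, so it applies to an oracle that knows $J$. When $J$ is dominant, validity and ignorance of $J$ therefore cost nothing to first order. The proof also shows that the oracle attains $\bar w_J(\alpha)$ for any $J$. For the expected number of true discoveries, this settles the hidden Markov case raised in [14].

The last result shows that (1.2) is the right condition on the dependence.

THEOREM 2.4. Let $\eta$ be any stationary noise law and let $\alpha\in(0,1)$. An asymptotically uniformly most powerful valid procedure exists in every model with $\mathcal N=\{\eta\}$ if and only if $\eta$ is weakly mixing.

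**3. Examples.** An ergodic law is an extreme point among stationary laws. Hence every explanation of $Q$ is a mixture of basic explanations of $Q$, and $\ell_J$ is the corresponding mixture. To prove dominance it suffices to compare with basic explanations.

3.1. *Multiple tests based on $p$-values.* Let $\Theta_0$ be a point, let $\Theta_1=[0,1]$, and let the $\xi_i$ be i.i.d. uniform. Set $X_i=\xi_i$ for a true null and $X_i=\theta_i$ for a false one. Validity then has its classical meaning [2]: the null $p$-values are i.i.d. uniform and independent of the others, which are arbitrary.

Suppose the labels $(N_i)$ are stationary and ergodic with $P(N_0=0)=\pi>0$. Given the labels, let the false-null $p$-values be i.i.d. with density $g$. With i.i.d. labels this is the random effects model of [4]. Write
$$
\kappa=\operatorname{ess\,inf}g,\quad g^*=\operatorname{ess\,sup}g,\quad
q=P(N_0=1\mid X_j,\ j\neq0),\quad q_*=\operatorname{ess\,inf}q,
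$$
and assume $\kappa<1$.

PROPOSITION 3.1. There is a dominant explanation $J^*$, which is the true law if $\kappa=0$. Moreover,
$$
\ell_{J^*}=\frac{q+(1-q)\kappa}{q+(1-q)g(X_0)},\qquad
\beta_Q=\frac{q_*+(1-q_*)\kappa}{q_*+(1-q_*)g^*}. \tag{3.1}
$$

PROOF. Write $g=\kappa+(1-\kappa)\tilde g$. Relabel each false null as true, independently with probability $\kappa$, and give the remaining ones the density $\tilde g$. This leaves $Q$ unchanged and defines $J^*$, with the stated $\ell_{J^*}$.

Given the other $p$-values, $X_0$ has density $f(u)=q+(1-q)g(u)$. Under any explanation $J$, it is uniform given the other $p$-values and $N_0=1$. Thus $\ell_Jf(u)=P_J(N_0=1\mid X_j,j\ne0)$ for almost every value $u$ of $X_0$. Since $\ell_J\le1$, the right side is at most $\operatorname{ess\,inf}f=q+(1-q)\kappa$. This proves dominance. The formula for $\beta_Q$ follows because $\ell_{J^*}$ increases in $q$ and decreases in $g(X_0)$. □

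For i.i.d. labels, $\beta_Q=\operatorname{ess\,inf}F'/\operatorname{ess\,sup}F'$. This equals the intrinsic bound of [5] when $\kappa=0$, which is the purity condition of [8]. Since $q_*\le Eq=1-\pi$, dependence among the labels can only lower the critical value.

The reduction can be large. Let the labels form a Markov chain in which a false null follows a true one with probability $a$, and follows a false one with probability $b>a$. The odds $o$ of a false null, given the $p$-values to its left, evolve by
$$
o\mapsto\frac{a+b\,g(X_i)\,o}{1-a+(1-b)\,g(X_i)\,o}.
$$
This map increases in $o$ and in $g(X_i)$. So the essential supremum of $o$ is its positive fixed point $o_*$ at $g(X_i)=g^*$. Combining the two sides gives $(1-q_*)/q_*=o_*^2(1-\pi)/\pi$. For $\pi=0.05$, $\kappa=0$ and $g^*=20$, the critical value is $0.487$ with independent labels and about $0.003$ with $b=1/2$.

3.2. *Multiple $z$-tests with unknown correlation.* Let $X_i=\mu_i+\xi_i$, with nulls $\mu_i=0$. Fix any sequence $r_k\to0$, and let $\mathcal N$ consist of all centered stationary Gaussian laws with $|\mathrm{Cov}(\xi_0,\xi_k)|\le r_k$ for $k\ge0$. This class is compact, and its members are mixing. It allows long memory and an unknown variance.

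Take $\Theta_0=\{0\}$, and let $\Theta_1$ and $\mathcal X$ be copies of $[-\infty,\infty]$. The extra points are harmless. Labeling a zero mean as false only lowers the FDP, and infinite means do not occur in explanations of real-valued data.

PROPOSITION 3.2. Let $(\mu_i)$ be real, stationary and ergodic, with $N_i=\mathbf 1\{\mu_i=0\}$ and $P(\mu_1=\dots=\mu_k=0)>0$ for every $k$. Then the true law is dominant.

PROOF. Let $(\mu',\xi')$ give a basic explanation $J'$. On coordinates $1,\dots,k$, let $\Sigma,\Sigma'$ be the noise covariances and $\phi,\phi'$ the characteristic functions of the means. Then
$$
\phi(t)=\phi'(t)\exp\{-t^\top(\Sigma'-\Sigma)t/2\}.
$$
If $t^\top(\Sigma'-\Sigma)t>0$ for some $t$, then $t^\top\mu$ has an integrable characteristic function and hence a density. This contradicts its atom at $0$. So $\Sigma-\Sigma'$ is positive semidefinite for every $k$.

If its diagonal is positive, then $\mu_0'$ is distributed as $\mu_0$ plus an independent nondegenerate normal variable, and $\ell_{J'}=0$. Otherwise $\Sigma=\Sigma'$ for every $k$, and $(\mu',\xi')$ has the law of $(\mu,\xi)$. Since $N_0'\le\mathbf 1\{\mu_0'=0\}$, we get $\ell_{J'}\le\ell_J$. □

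Thus one procedure controls the FDR for every mean vector and every covariance in the class. It has the limiting power of an oracle that knows both the covariance and the law of the means. By comparison, the BH procedure makes no use of the correlation, and for general Gaussian correlation it can exceed its level [6].

3.3. *Multiple $t$-tests.* Suppose unit $i$ provides a fixed number, at least two, of independent $N(\mu_i,\sigma_i^2)$ replicates. The $\sigma_i$ are unknown and lie in a given compact subinterval of $(0,\infty)$. Let $X_i$ consist of the sample mean and standard deviation, compactified as in Section 3.2.

The law of $(X_1,\dots,X_k)$ is a mixture over an exponential family whose sufficient statistic ranges over an open set. By uniqueness of Laplace transforms, it determines the law of $(\mu_i,\sigma_i)_{i\le k}$. Hence the true law, with $N_i=\mathbf 1\{\mu_i=0\}$, is dominant.

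In the example of [4], the labels are i.i.d., all $\sigma_i$ happen to be equal, and the false nulls share a mean $c>0$. The $t$-statistic then has a bounded likelihood ratio, which causes criticality. But $\ell_J$ is the posterior of a $z$-test, so $\beta_Q=0$. Procedure $\mathrm O$ has positive power at every level, although it remains valid for unequal variances. Ignatiadis and Roquain [12] obtained a related gain under a parametric prior in a sparse regime.

3.4. *Positive regression dependence.* The class of laws in [3] allows null $p$-values that are not weakly mixing. Requiring FDR control over this class restores the critical value of the BH procedure.

PROPOSITION 3.3. Let the $p$-values be i.i.d. with a nonincreasing density $f$, and let $\alpha_*=1/f(0+)\in(0,1)$. If a procedure controls the FDR at level $\alpha$ whenever the $p$-values are positively regression dependent on the true nulls, then $P(R_n>0)\le\alpha/\alpha_*$ for every $n$.

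PROOF. The density $h=(1-\alpha_*f)/(1-\alpha_*)$ is nondecreasing, and $\alpha_*f^{\otimes n}+(1-\alpha_*)h^{\otimes n}$ has uniform marginals. Given $X_i=u$, its first component has weight $\alpha_*f(u)$, which is nonincreasing in $u$. Since $h$ is stochastically larger than $f$, the mixture is positively regression dependent. Regard it as a global null. The FDR is then the probability of a rejection, so $\alpha_*P_f(R_n>0)\le\alpha$. □

For $\alpha<\alpha_*$, the BH procedure attains this bound in the limit, since $P(R_n=0)\to1-\alpha/\alpha_*$ by Theorem 2.1 of [4].

**4. An optimal procedure.**

4.1. *Description.* Draw i.i.d. uniform variables $U_1,\dots,U_n$, independent of the data. For a labeling $z\in\{0,1\}^n$, extend $(z_i,X_i,U_i)_{i\le n}$ periodically to $\mathbb Z$, and let $L_n(z)$ be the uniform distribution on its $n$ shifts. Let $\mathcal S^+=\{J\otimes\mathrm{Leb}^{\mathbb Z}:J\in\mathcal S\}$. Fix a metric $d\le1$ for weak convergence, and define
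$$
\varepsilon_n^2=\sup_{\text{configurations}}E\,d(L_n(N),\mathcal S^+). \tag{4.1}
$$
For $A\subset\{1,\dots,n\}$, write $\mathrm{FDP}(A,z)=\sum_{i\in A}z_i/(|A|\vee1)$. If $\alpha<\varepsilon_n$, make no rejections. Otherwise proceed as follows.

STEP 1. Form the set of plausible labelings
$$
\mathcal C=\{z:d(L_n(z),\mathcal S^+)\le\varepsilon_n\}\cup\{0\}.
$$

STEP 2. Procedure $\mathrm O$ rejects a largest set $A$ with $\max_{z\in\mathcal C}\mathrm{FDP}(A,z)\le\alpha-\varepsilon_n$. For $c\in\{0,1\}$, Procedure $\mathrm O_c$ draws $A$ from a distribution $\lambda$ that solves
$$
\text{maximize }\min_{z\in\mathcal C}\sum_A\lambda(A)\sum_{i\in A}(1-cz_i)
\quad\text{subject to}\quad
\max_{z\in\mathcal C}\sum_A\lambda(A)\,\mathrm{FDP}(A,z)\le\alpha-\varepsilon_n. \tag{4.2}
$$

There are finitely many possible sets $\mathcal C$, and we fix one solution for each. The estimator of the critical value is
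$$
\hat\beta_n=\min_{A\neq\varnothing}\max_{z\in\mathcal C}\mathrm{FDP}(A,z).
$$

4.2. *Theoretical properties.* By Markov's inequality, $P(N\notin\mathcal C)\le\varepsilon_n$ under every configuration. When $N\in\mathcal C$, the conditional expected FDP of each procedure is at most $\alpha-\varepsilon_n$. So all three are valid, and $P(\mathrm{FDP}>\alpha)\le\varepsilon_n$ for Procedure $\mathrm O$.

Optimality rests on two lemmas. The first says that the true labels are typical of the model, however the effects are arranged. This is where weak mixing is needed.

LEMMA 4.1. $\varepsilon_n\to0$.

The second says that plausible labelings behave asymptotically like explanations. For continuous $\varphi:\mathcal X^{\mathbb Z}\to[0,1]$, let $A_\varphi=\{i\le n:U_i\le\varphi(T^iX)\}$, where $\varphi$ is evaluated on the periodic extension of the data.

LEMMA 4.2. Let $Q$ be ergodic, let $\varphi_1,\dots,\varphi_k$ be continuous, and let $c_1,\dots,c_k\ge0$. Almost surely, $|A_{\varphi_j}|/n\to E\varphi_j$ for each $j$, and
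$$
\limsup_n\max_{z\in\mathcal C}\sum_j\frac{c_j}{n}\sum_{i\in A_{\varphi_j}}z_i
\le\max_{J\in\mathcal J(Q)}\sum_jc_jE_J[\varphi_jN_0]. \tag{4.3}
$$

Each explanation has its own oracle rule. A minimax argument will produce one continuous rule that is safe under all explanations at once and does as well as the worst of these oracles. By Lemma 4.2, that rule is eventually feasible in Step 2.

4.3. *An explicit version for $p$-values.* In the model of Section 3.1, the search over labelings can be replaced by counting.

Consider each $k\ge1$ with $2^{k(2k+1)}\le n^{1/4}$, and cut $[0,1]$ into $2^k$ equal bins. For $k<i\le n-k$, the *context* of $i$ lists the bins of the $X_j$ with $0<|j-i|\le k$. The *cell* $(c,b)$ consists of the indices with context $c$ and own bin $b$. Let $M(c,b)$ be its size, and set
$$
\hat V(c,b)=\min_{b'}M(c,b')+2(k+1)\sqrt{n\log n}. \tag{4.4}
$$
Order the nonempty cells by increasing $\hat V/M$, and take the longest initial segment with $\sum\hat V\le(\alpha-1/n)\sum M$. Procedure $\mathrm E$ rejects the largest of the resulting sets over all $k$, or nothing if there is no such set. It takes $O(n\log n)$ operations.

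PROPOSITION 4.1. Procedure $\mathrm E$ is valid, and $P(\mathrm{FDP}>\alpha)\le1/n$ under every configuration. For the data laws of Proposition 3.1 and $\alpha>\beta_Q$, it has $R_n/n\to p_Q(\alpha)$ in probability.

The bins take the place of the reference points in [4], and their number is chosen by the data.

**5. Discussion.** Under weak mixing, the only first-order obstacle to FDR control is that different explanations can produce the same data. Dependence is then a source of information, whether it lies in the effects or in the noise. Without weak mixing, one configuration can produce macroscopically different data sets. The error allowance must be divided among them, and no division need be best for all.

The results have limits. They concern discoveries that form a positive fraction of the hypotheses, and they give no rate of convergence. The constants $\varepsilon_n$ are not explicit in general, the program (4.2) has exponential size, and the margin in (4.4) is conservative for moderate $n$. Procedures $\mathrm O_0$ and $\mathrm O_1$ may obtain part of their power by randomizing between very different outcomes, so $\mathrm O$ is preferable when the FDP of the reported list matters. Sharp rates, sparse effects, and efficient algorithms for the models of Sections 3.2 and 3.3 remain open.

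## APPENDIX: PROOFS

A function on a sequence space is *local* if it depends on finitely many coordinates. We use the following minimax theorem [7]. If $\mathcal J$ is compact and convex, $\Phi$ is convex, and $G(J,\varphi)$ is affine in each argument and continuous in $J$, then
$$
\max_J\inf_\varphi G=\inf_\varphi\max_JG .
$$

*Proof of Lemma 4.1.* Include $U_i$ in the noise. The noise class remains compact and weakly mixing. For a bounded continuous local function $b$ of the noise, put
$$
v_n(\eta)=\max_{a\in[-1,1]^n}\Big\|\sum_{i=1}^na_i\big(b(T^i\xi)-E_\eta b\big)\Big\|_{L^2(\eta)}.
$$
This is continuous in $\eta$ and subadditive in $n$, and (1.2) gives $v_n(\eta)/n\to0$ for each $\eta$. The sequence $2^{-k}v_{2^k}$ is nonincreasing, so it tends to $0$ uniformly on $\mathcal N$ by Dini's theorem. Subadditivity then gives
$$
\sup_{\eta\in\mathcal N}v_n(\eta)/n\to0. \tag{A.1}
$$

Suppose the expectation in (4.1) stays away from $0$ along a subsequence of configurations $(\theta^{(n)},\eta_n)$. Let $\rho_n$ be the uniform distribution on the $n$ shifts of the periodic extension of $\theta^{(n)}$. It is stationary. Passing to a further subsequence, we may assume $\rho_n\to\rho$ and $\eta_n\to\eta\in\mathcal N$. For bounded continuous local $a$ and $b$, (A.1) yields
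$$
\frac1n\sum_{i=1}^na(T^i\theta^{(n)})\,b(T^i\xi)\to\int a\,d\rho\int b\,d\eta\quad\text{in }L^2.
$$
Extending the noise periodically changes only a bounded number of terms.

A countable family of such products determines weak convergence. Hence the joint empirical law of effects and noise tends to $\rho\otimes\eta$ in probability. The coordinatewise map to $(N,X,U)$ is continuous, so $L_n(N)$ tends in probability to a member of $\mathcal S^+$. Since $d\le1$, this is a contradiction. □

*Proof of Lemma 4.2.* The $(X,U)$-marginal of $L_n(z)$ does not depend on $z$. By the ergodic theorem, it tends almost surely to $Q\otimes\mathrm{Leb}^{\mathbb Z}$. Fix such an outcome. The set $\{u_0=\varphi_j(x)\}$ is null for the limit, so $|A_{\varphi_j}|/n\to E\varphi_j$.

The labeling $0$ satisfies (4.3) trivially. For any sequence of other labelings $z^{(n)}\in\mathcal C$, compactness and Lemma 4.1 show that every subsequence of $L_n(z^{(n)})$ has a limit point in $\mathcal S^+$. That point is $J\otimes\mathrm{Leb}^{\mathbb Z}$ for some $J\in\mathcal J(Q)$. Along the convergent subsequence,
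$$
\frac1n\sum_{i\in A_{\varphi_j}}z_i^{(n)}
=\int z_0\mathbf 1\{u_0\le\varphi_j(x)\}\,dL_n(z^{(n)})\to E_J[\varphi_jN_0]
$$
for all $j$ simultaneously. This proves (4.3). □

The upper bounds all come from the next lemma.

LEMMA A.1. Let $Q$ be ergodic and $J\in\mathcal J(Q)$. Under $J$, every procedure has the following properties.

(a) $E[\mathrm{FDP}]\ge\beta_JP(R_n>0)$.

(b) If $E(\mathrm{FDP}-\alpha)_+\to0$, then $R_n/n\le p_J(\alpha)+o_p(1)$ and $\limsup_n E(R_n-V_n)/n\le w_J(\alpha)$.

(c) If $\mathrm{FDR}\le\alpha$ for all $n$, then $\limsup_n ER_n/n\le\bar p_J(\alpha)$ and $\limsup_n E(R_n-V_n)/n\le\bar w_J(\alpha)$.

PROOF. Let $\ell_i=\ell_J(T^iX)$ and let $A$ be the rejected set. Given $(X,A)$, the conditional mean of $V_n$ is $W=\sum_{i\in A}\ell_i$. This gives (a).

For every $t\in[0,1]$, we have $W\ge tR_n-\sum_{i\le n}(t-\ell_i)_+$. Also, $m_J(a)=\max_{t\in[0,1]}\{ta-E(t-\ell_J)_+\}$. Therefore
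$$
\frac Wn\ge m_J\Big(\frac{R_n}n\Big)-e_n,\qquad
e_n=\sup_{t\in[0,1]}\Big|\frac1n\sum_{i\le n}(t-\ell_i)_+-E(t-\ell_J)_+\Big|. \tag{A.2}
$$
The functions of $t$ are 1-Lipschitz, so $Ee_n\to0$ by the ergodic theorem.

In case (b), Jensen's inequality gives $E(W-\alpha R_n)_+/n\to0$. Hence $m_J(R_n/n)\le\alpha R_n/n+o_p(1)$. The continuous function $m_J(a)-\alpha a$ is positive for $a>p_J(\alpha)$, which proves the first claim. The second follows from (A.2), since $a-m_J(a)$ is continuous and nondecreasing.

In case (c), fix $\epsilon>0$. Put $a=(R_n/n)\mathbf 1\{R_n\ge\epsilon n\}$ and $t=m_J(a)/a$, with $t=0$ if $a=0$. Then $a\le p_J(t)$. By (A.2),
$$
Et\le\alpha+Ee_n/\epsilon,\qquad
R_n/n\le p_J(t)+\epsilon,\qquad
(R_n-W)/n\le w_J(t)+\epsilon+e_n.
$$
The majorants $\bar p_J$ and $\bar w_J$ are concave, nondecreasing, and continuous on $(0,1)$. Apply Jensen's inequality, then let $n\to\infty$ and $\epsilon\to0$. □

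On the first $n$ coordinates, every $J\in\mathcal S$ is a mixture of configurations. Bounds on expectations that hold for all configurations therefore hold under $J$. The law of $R_n$ depends only on $Q$. So Lemma A.1 proves Theorem 2.1(2), the upper bound in Theorem 2.2, and Theorem 2.3(1).

*Proof of Theorem 2.1.* The finite-sample claims were proved in Section 4.2. Let $\Phi$ be the set of continuous functions $\mathcal X^{\mathbb Z}\to[0,1]$. It is dense in $L^1(Q)$ among the measurable ones. Thus
$$
\beta_J=\inf\{E_J[\varphi N_0]/E\varphi:\varphi\in\Phi,\ E\varphi>0\}
$$
is upper semicontinuous in $J$, and its supremum $\beta_Q$ is attained. Lemma A.1(a) now gives (3).

Under a maximizing $J$, Procedure $\mathrm O$ satisfies
$$
\beta_QP(R_n>0)\le E[\mathrm{FDP}]\le\alpha P(R_n>0)+\varepsilon_n.
$$
Hence $P(R_n>0)\to0$ if $\alpha<\beta_Q$.

Now let $\alpha>\beta_Q$ and put $G(J,\varphi)=E_J[\varphi(N_0-\alpha)]$. For every $J$,
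$$
\inf_{\varphi\in\Phi}G(J,\varphi)=-E(\alpha-\ell_J)_+<0.
$$
The left side is upper semicontinuous, so its maximum over $J$ is negative. By the minimax theorem, some $\varphi_0\in\Phi$ has $\max_JG(J,\varphi_0)=-s<0$. In particular, $p_Q(\alpha)\ge E\varphi_0>0$.

Take $0<v<v'<p_Q(\alpha)$, and let $\Phi'=\{\varphi\in\Phi:E\varphi\ge v'\}$. For each $J$, approximating the minimizer in (2.1) at $a=p_J(\alpha)$ shows that $\inf_{\Phi'}G(J,\cdot)\le0$. By the minimax theorem, $\inf_{\Phi'}\max_JG\le0$.

Choose $t\in(0,1)$ with $(1-t)v'>v$, and then $\varphi_1\in\Phi'$ with $\max_JG(J,\varphi_1)<ts$. The function $\varphi=(1-t)\varphi_1+t\varphi_0$ satisfies
$$
E\varphi>v,\qquad \max_JE_J[\varphi N_0]<\alpha E\varphi.
$$
By Lemmas 4.1 and 4.2, almost surely $A_\varphi$ is feasible in Step 2 for all large $n$. Therefore $\liminf_n R_n/n\ge v$. Letting $v\uparrow p_Q(\alpha)$ and using (2) proves (1).

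Finally, Procedure $\mathrm O$ makes a rejection exactly when $\hat\beta_n\le\alpha-\varepsilon_n$. Applying (1) at every $\alpha\ne\beta_Q$ gives (4). □

*Proof of Theorem 2.2.* A *strategy* $\sigma$ is a finitely supported subprobability measure on $\{\varphi\in\Phi:E\varphi>0\}$, with atoms $\varphi_j$ and weights $\lambda_j$. Put
$$
S(\sigma)=\sum_j\lambda_jE\varphi_j,\qquad
G(J,\sigma)=\sum_j\lambda_j\frac{E_J[\varphi_jN_0]}{E\varphi_j}.
$$
Both are affine in $\sigma$, and $G$ is affine and continuous in $J\in\mathcal J(Q)$.

Take $0<\alpha'<\alpha$ and $v<\bar p_Q(\alpha')$. For each $J$ there are levels $t_j$ and weights $\lambda_j$, summing to one, with
$$
\sum_j\lambda_jt_j=\alpha',\qquad \sum_j\lambda_jp_J(t_j)>v.
$$
Discard the terms with $p_J(t_j)=0$. For the others, approximate the minimizers in (2.1) at $a=p_J(t_j)$ by members of $\Phi$. This shows that $\inf\{G(J,\sigma):S(\sigma)\ge v\}\le\alpha'$ for each $J$. By the minimax theorem, a single $\sigma$ has
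$$
S(\sigma)\ge v,\qquad \max_JG(J,\sigma)<\alpha.
$$

Consider the distribution that selects $A_{\varphi_j}$ with probability $\lambda_j$, and the empty set otherwise. By Lemma 4.2 with $c_j=\lambda_j/E\varphi_j$, it is almost surely feasible in (4.2) for all large $n$. Its objective value is $nS(\sigma)+o(n)$. Fatou's lemma gives $\liminf_n ER_n/n\ge v$.

As an infimum of concave functions, $\bar p_Q$ is concave and hence continuous on $(0,1)$. Let $v\uparrow\bar p_Q(\alpha')$ and $\alpha'\uparrow\alpha$. □

*Proof of Theorem 2.3(2).* Let $v<\bar w_J(\alpha)$. By continuity of $\bar w_J$, the same approximation gives a strategy with
$$
G(J,\sigma)<\alpha,\qquad \sum_j\lambda_jE[\varphi_j(1-\ell_J)]>v.
$$
By the ergodic theorem, an oracle using this strategy has, for large $n$, FDR below $\alpha$ and more than $nv$ expected true discoveries under $J$. This justifies the remark after the theorem.

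If $J$ is dominant, it attains the maximum in (4.3). So almost surely, for large $n$, the strategy is feasible in (4.2), and the value of that program with $c=1$ is at least $nv$. When $N\in\mathcal C$, the conditional expectation of $R_n-V_n$ is at least this value. Since $P(N\notin\mathcal C)\to0$, Procedure $\mathrm O_1$ attains $\bar w_J(\alpha)$.

For Procedure $\mathrm O$, the case $\alpha<\beta_Q$ is trivial because $w_J(\alpha)=0$. For $\alpha>\beta_Q$ we have $R_n/n\to p=p_J(\alpha)$. If $p<1$, then $m_J(p)=\alpha p$, and with probability tending to one,
$$
(R_n-V_n)/n\ge(1-\alpha)R_n/n\to w_J(\alpha).
$$
If $p=1$, all but $o_p(n)$ hypotheses are rejected, so $E(R_n-V_n)/n\to1-E\ell_J=w_J(\alpha)$. □

*Proof of Theorem 2.4.* Sufficiency is Theorem 2.2. For necessity, suppose $\eta$ is not weakly mixing. Embed the noise space in a compact metric space $K$. Let $\mathcal X=K^2$, $\Theta_0=K$ and $\Theta_1=K^2$. Set $X_i=(\theta_i,\xi_i)$ for a true null and $X_i=\theta_i$ for a false one. Write $X_i=(X_i',X_i'')$. Every stationary law on $\mathcal X^{\mathbb Z}$ is a data law, obtained by making all nulls false.

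Let $\eta\otimes\eta=\int Q_\omega\,d\omega$ be the ergodic decomposition. The law $\eta\otimes\eta$ arises when all nulls are true and $\theta\sim\eta$. The FDR is then $P(R_n>0)$, so every valid procedure satisfies
$$
\int E_{Q_\omega}[R_n/n]\,d\omega\le\alpha. \tag{A.3}
$$

Almost no $Q_\omega$ has the form $\rho\otimes\eta$. If $\eta$ is not ergodic, no law of this form is ergodic. If $\eta$ is ergodic, almost every $Q_\omega$ has first marginal $\eta$, and $\eta\otimes\eta$ is not ergodic.

Fix an ergodic $Q_\omega$ that is not of this form. There are continuous local functions $a,b$ on $K^{\mathbb Z}$, bounded by $1$ in absolute value, such that
$$
E_\eta b=0,\qquad s=E_{Q_\omega}[a(X')b(X'')]>0.
$$
Suppose both depend only on a window of $k$ coordinates. Let
$$
Z=n^{-1}\sum_i a(T^iX')\,b(T^iX''),
$$
summed over the windows contained in $\{1,\dots,n\}$. Choose $\epsilon>0$ so small that
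$$
\frac{\alpha}{1-\epsilon}\le1,\qquad\frac{1+2k\epsilon}{1+s/2}\le1-\epsilon.
$$
Consider the procedure that rejects all hypotheses with probability $\alpha/(1-\epsilon)$ when $Z>s/2$, and otherwise rejects none.

This procedure is valid. If at least $\epsilon n$ nulls are false, its FDP is at most $1-\epsilon$, so its FDR is at most $\alpha$. Otherwise, replacing $X''$ by $\xi$ changes $Z$ by at most $2k\epsilon$. The modified sum has mean zero, because $X'$ is fixed by the configuration. Markov's inequality for $Z+1\ge0$ then gives $P(Z>s/2)\le1-\epsilon$, and again the FDR is at most $\alpha$.

Under $Q_\omega$ we have $Z\to s$ almost surely, so this procedure has $ER_n/n\to\alpha/(1-\epsilon)>\alpha$. An asymptotically uniformly most powerful procedure would therefore have $\liminf_nE_{Q_\omega}[R_n/n]>\alpha$ for almost every $\omega$. By Fatou's lemma, this contradicts (A.3). □

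*Proof of Proposition 4.1.* Fix a configuration, a resolution $k$, a context $c$ and bins $b,b'$. Let $V(c,b)$ count the true nulls in cell $(c,b)$. Split the sum $V(c,b)-V(c,b')$ according to the residue of $i$ modulo $k+1$.

Within one residue class, the contexts depend only on $p$-values outside the class. Given those, the terms are independent, centered, and bounded by $1$. By Hoeffding's inequality [11], the sum over a class exceeds $2\sqrt{n\log n}$ with probability at most $n^{-2}$.

For each $k$ there are at most $n^{1/3}$ triples $(c,b,b')$ and at most $n^{1/12}$ classes. There are at most $n^{1/12}$ values of $k$. So with probability at least $1-1/n$, we have $V(c,b)\le\hat V(c,b)$ for all cells, and hence $\mathrm{FDP}\le(\alpha-1/n)_+$. The finite-sample claims follow.

For the limit, let $0<v<p_Q(\alpha)$. Since $\alpha>\beta_Q$, the convex function $m_{J^*}(a)-\alpha a$ is negative on $(0,p_Q(\alpha))$. As $Q$ has no atoms, there is a measurable set $B$ with
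$$
Q(B)>v,\qquad E[\mathbf 1_B(\ell_{J^*}-\alpha)]<0.
$$
Regard cells as subsets of $[0,1]^{\mathbb Z}$, and choose unions $B_k$ of cells at resolution $k$ with $Q(B\triangle B_k)\to0$.

Put $\kappa_k=2^k\min_b\int_bg$. By Lebesgue's differentiation theorem, $\kappa_k\downarrow\kappa$. For fixed $k$, the ergodic theorem and (3.1) give, almost surely,
$$
\frac1n\sum_{(c,b)\subset B_k}\hat V(c,b)\to
\sum_{(c,b)\subset B_k}2^{-k}E\big[\mathbf 1_c\,(q+(1-q)\kappa_k)\big]
\le E[\mathbf 1_{B_k}\ell_{J^*}]+\kappa_k-\kappa.
$$
Thus, for each sufficiently large $k$, the union $B_k$ eventually satisfies the constraint of Procedure $\mathrm E$ and contains more than $nv$ indices.

Take the longest initial segment of ordered cells that contains no more indices than $B_k$. Its ratio $\sum\hat V/\sum M$ is no larger than that of $B_k$, so it also satisfies the constraint. It falls short of $B_k$ by at most one cell. The limiting proportion in any cell is at most the largest probability of a bin, which tends to $0$ as $k\to\infty$. Hence $\liminf_n R_n/n\ge v$ almost surely. Theorem 2.1(2) gives the matching upper bound. □
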